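\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{mydef}{Definition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dv}{\operatorname{div}}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{On the harmonic morphisms of fractional powers of the Laplacian}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $s$-harmonic morphism is a map that pulls solutions of $(-\Delta)^su=0$ back to solutions. For $s=1$ these maps were characterized by Fuglede and Ishihara. For every other $s>0$ we find all of them between closed Riemannian manifolds. For $0<s<1$ we also find all continuous ones between Euclidean spaces, and we prove a local version of this result. In particular, L\'evy's conformal invariance of Brownian motion has no counterpart for stable processes, apart from explicit maps of the Cauchy process onto a line or a circle.
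\end{abstract}

\tableofcontents

\section{Introduction}

Maps $\varphi:M\to N$ between Riemannian manifolds for which
\begin{equation}\label{M1}
\Delta_M(u\circ\varphi)=w\,(\Delta_Nu)\circ\varphi \tag{M1}
\end{equation}
with a factor $w$ independent of $u$ occur in potential theory, in the construction of minimal submanifolds \cite{BW} and in probability \cite{BCD,CO}. They are the \emph{harmonic morphisms}, the maps that pull harmonic functions back to harmonic functions. Equivalently, they send Brownian motion on $M$ to Brownian motion on $N$, run with a random clock of speed $w$.

The best known example is a holomorphic function of one variable, for which the last statement is L\'evy's theorem. Others are the radial projection onto a sphere and the quadratic Hopf map $\RR^4\to\RR^3$. Fuglede \cite{Fu} and Ishihara \cite{Is} proved that harmonic morphisms are exactly the horizontally weakly conformal harmonic maps, and Csink and {\O}ksendal \cite{CO} treated general diffusions. We ask the same question for the other powers of the Laplacian. It leads to the relation
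\begin{equation}\label{M2}
(-\Delta_M)^s(u\circ\varphi)=w\,\big((-\Delta_N)^su\big)\circ\varphi. \tag{M2}
\end{equation}
For $0<s<1$ this is the problem of finding the maps that preserve the paths of the isotropic $2s$-stable process.

The case $s=2$ was studied by Ou and by Loubeau and Ou (see \cite{LO} and \cite[Section 8]{MO}). They characterized biharmonic morphisms by four differential equations, and showed that on a closed manifold these maps are Riemannian submersions with minimal fibers, up to scale. For non-integer $s$ we know of no characterization. The inversion in a sphere preserves $s$-harmonic functions after multiplication by a weight \cite{Ri,BZ}, and such Kelvin transforms exist for other Markov processes too \cite{ACGZ}. The closest classification is that of Letac \cite{Le}, who showed that the real functions of one variable preserving Cauchy laws are, up to sign, the boundary values of inner functions.

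Here we solve the problem on closed manifolds for every $s\ne1$ (Theorem~\ref{closed}). The factor $w$ has to be constant, except when $s=\frac12$ and $N$ is a circle. In Euclidean space, for $0<s<1$, all continuous morphisms are affine. Unless $s\ge\frac12$ and the target is a line, it is enough that a Borel map be a morphism on one small ball (Theorem~\ref{eucl}). For $s=\frac12$ and real valued maps there are two further families. The first is Letac's, and the second exists only in dimension at least two.

\section{Preliminaries}

Let $M$ and $N$ be connected, of dimensions $n$ and $m$. We work in two settings. In the \emph{closed} case both are compact without boundary, and $s>0$, $s\neq1$. In the \emph{Euclidean} case $M=\RR^n$, $N=\RR^m$ and $0<s<1$. We write
\[
p=2s,\qquad P_M=(-\Delta_M)^s,\qquad P_N=(-\Delta_N)^s,
\]
and drop the subscript when it is clear. The following facts are standard \cite{Se,Sh}.
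\begin{enumerate}
\item[(P1)] $P$ is a classical elliptic pseudodifferential operator with principal symbol $|\xi|^p$. If $f$ is bounded and vanishes on an open set, then $Pf$ is smooth there, and each of its derivatives is locally bounded by a multiple of $\sup|f|$.
\item[(P2)] For $s<1$ the kernel of $P$ is strictly negative off the diagonal, since there it is a negative multiple of the integral of the heat kernel against $t^{-1-s}dt$. On $\RR^n$ it equals $-c\,|x-y|^{-n-p}$.
\end{enumerate}

Let $\Omega\subset M$ be open and connected, and let $\varphi:M\to N$ be a Borel map which is continuous on $\Omega$. We call $\varphi$ an \emph{$s$-harmonic morphism on $\Omega$} if, for every $u\in C_c^\infty(N)$ and every open $V\subset N$,
\[
P_Nu=0\ \text{ in } V\quad\Longrightarrow\quad P_M(u\circ\varphi)=0\ \text{ in }\Omega\cap\varphi^{-1}(V)
\]
in the sense of distributions. In the closed case we always take $\Omega=M$.

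In Section~\ref{local} we show that such a map is smooth in $\Omega$ and satisfies \eqref{M2} there. Put $\lambda=|d\varphi|/\sqrt m$. On the set $\Omega_+=\{\lambda>0\}$ the map is horizontally conformal, that is,
\begin{equation}\label{R0}
|\nabla(f\circ\varphi)|=\lambda\,|\nabla f|\circ\varphi\quad\text{for all smooth }f,\qquad\text{and}\qquad w=\lambda^p. \tag{R0}
\end{equation}
Let $\ell=\log\lambda$. Given a local function $f$ on $N$ with $|\nabla f|=1$, let $D$ be the vector field $\lambda^{-2}\nabla(f\circ\varphi)$. Then in $\Omega_+$
\begin{align}
\dv(\lambda^pD)&=\lambda^p\,(\Delta_Nf)\circ\varphi, \label{R1}\tag{R1}\\
3\Delta\ell+2(p-1)|\nabla\ell|^2&=(p+2)\,\lambda D^2\lambda. \label{R2}\tag{R2}
\end{align}

We obtain these relations by applying \eqref{M2} to rapidly oscillating functions and comparing three orders of the expansion. The first two are analogous to the conditions of Fuglede and Ishihara. The third comes with a factor $s(s-1)$, so it is absent for the Laplacian, and it is the source of the rigidity. In the closed case we put it in divergence form and integrate, as is done for $s=2$ in \cite{LO}. In the Euclidean case we combine it with flatness and with (P2).

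\section{Main Results}

\begin{mydef}
A map is \emph{standard} if it becomes a Riemannian submersion with minimal fibers after the metric of $N$ is multiplied by a constant. A holomorphic map from the upper half-plane $\CC_+$, or from the unit disc, into $\CC_+$ is \emph{inner} if its boundary values are real almost everywhere.
\end{mydef}

\begin{remark}\label{watson}
By a theorem of Watson \cite{Wa}, a smooth nonconstant map of closed manifolds is standard if and only if it satisfies \eqref{M1} with a positive constant $w$. It then pulls eigenfunctions back to eigenfunctions, and so satisfies \eqref{M2}, with the constant $w^s$, for every $s>0$.
\end{remark}

\begin{thm}[Closed manifolds]\label{closed}
Let $M,N$ be closed and connected, and let $s>0$, $s\ne1$. A nonconstant continuous map $\varphi:M\to N$ is an $s$-harmonic morphism if and only if one of the following holds.
\begin{enumerate}
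\item $\varphi$ is standard.
\item $s=\frac12$, $N$ is a circle, and $\varphi=B\circ\pi$, where $\pi$ is a standard map onto a circle and $B$ is a finite Blaschke product. Here both circles are identified with the unit circle by homotheties.
\end{enumerate}
\end{thm}

\begin{thm}[Euclidean spaces]\label{eucl}
Let $0<s<1$, and let $\varphi:\RR^n\to\RR^m$ be an $s$-harmonic morphism on $\Omega$ which is not constant on $\Omega$. Assume at least one of the following:
\begin{enumerate}
\item[(i)] $m\ge2$;
\item[(ii)] $s<\frac12$;
\item[(iii)] $\varphi\in L^{2s}_{\rm loc}(\RR^n)$, as is the case if $\varphi$ is continuous on $\RR^n$.
\end{enumerate}
Then, for almost every $x\in\RR^n$,
\begin{equation}\label{affine}
\varphi(x)=\lambda Ax+b,
\end{equation}
where $\lambda>0$ and $b\in\RR^m$ are constant and $A$ is a matrix with orthonormal rows.

If $m=1$ and $s=\frac12$, and (iii) is not assumed, then after an isometry of $\RR^n$ the map has one of the following forms almost everywhere:
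\begin{enumerate}
\item $\varphi(x)=I(x_1)$, with $I$ inner on $\CC_+$;
\item $n\ge2$ and $\displaystyle\varphi(x)=I\Big(\frac{x_1+ix_2}{|x_1+ix_2|}\Big)$, with $I$ inner on the unit disc.
\end{enumerate}
Conversely, \eqref{affine} is a morphism for all $s\in(0,1)$. The maps in items 1 and 2 are $\frac12$-harmonic morphisms on any domain where the argument of $I$ is defined and stays in an arc across which $I$ continues analytically.
\end{thm}

\begin{remark}
The case $s=2$ of Theorem~\ref{closed} is the result of Loubeau and Ou \cite{LO} mentioned above. The theorem is false for $s=1$, as holomorphic maps of Riemann surfaces show.
\end{remark}

\begin{remark}
One could allow a continuous weight $h>0$ and ask that $h\cdot(u\circ\varphi)$ be $s$-harmonic, as in the Kelvin transform. On a closed manifold this gives nothing new, because the choice $u=1$ shows that $h$ is constant.
\end{remark}

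\begin{remark}
Boole's map $x-1/x$ belongs to item 1 of Theorem~\ref{eucl}, and the ratio $x_1/x_2$ belongs to item 2. Both lie in weak $L^1$ locally, so (iii) cannot be relaxed to a weak-type condition when $s=\frac12$. One local case is not covered by the theorem: $m=1$, $\frac12<s<1$ and $\varphi\notin L^{2s}_{\rm loc}$. We do not know whether it occurs.
\end{remark}

For $0<s<1$ let $X$ and $Y$ be the stable processes generated by $-P_M$ and $-P_N$. We say that $\varphi$ \emph{preserves paths} if, for every starting point of $X$, there is a continuous adapted nondecreasing process $a_t$ such that
\[
u(\varphi(X_t))+\int_0^t(P_Nu)(\varphi(X_r))\,da_r
\]
is a local martingale for all $u\in C_c^\infty(N)$. This is the martingale formulation of the statement that $\varphi(X)$ is $Y$ run with the clock $a$.

\begin{corollary}
Let $0<s<1$, and let $\varphi$ be a nonconstant continuous map which preserves paths, between two closed manifolds or two Euclidean spaces. Unless $s=\frac12$ and $N$ is a circle, $\varphi$ is standard (affine in the Euclidean case), and $\varphi(X)$ has the law of $Y$ run at constant speed.
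\end{corollary}

\begin{proof}
Let $P_Nu=0$ in $V$, put $f=u\circ\varphi$, and let $T$ be the exit time of $X$ from $\varphi^{-1}(V)$. Then $f(X_{t\wedge T})$ is a bounded martingale, so
\[
e^{-tP}f(x)-f(x)=\mathbb E_x\big[(e^{-(t-T)P}f-f)(X_T);\ T\le t\big].
\]
Dynkin's formula for a cutoff function gives $\mathbb P_x(T\le t)=O(t)$, locally uniformly in $x\in\varphi^{-1}(V)$. In $\RR^n$ it also gives $\mathbb P_x(T\le t,\ |X_T|>R)=O(tR^{-p})$. Since $e^{-tP}f\to f$ locally uniformly, the right-hand side above is $o(t)$. Hence $P_Mf=0$ in $\varphi^{-1}(V)$, and Theorems~\ref{closed} and \ref{eucl} apply.
\end{proof}

\section{The local relations}\label{local}

\begin{lemma}\label{exp}
Let $\chi$ be a smooth cutoff function, and let $\psi$ be smooth and real with $v=|\nabla\psi|^2>0$ on the support of $\chi$. Put $\rho=\log v$, $D=v^{-1}\nabla\psi$, $\kappa=D\rho$, and
\[
\beta=v^{-s}\dv(v^sD),\qquad
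Q=\frac{3\Delta\rho+(2s-1)|\nabla\rho|^2}{v}-(s+1)(\kappa^2+2D\kappa).
\]
Then, locally uniformly in the interior of $\{\chi=1\}$, as $\tau\to+\infty$,
\[
e^{-i\tau\psi}P(\chi e^{i\tau\psi})=\tau^{2s}v^s\Big(1-\frac{is\beta}{\tau}-\frac{s(s-1)}{\tau^2}\Big[\frac{\beta^2}2+D\beta+\frac Q6\Big]+O(\tau^{-3})\Big).
\]
\end{lemma}

\noindent The proof is given in the appendix.

\begin{lemma}\label{inter}
An $s$-harmonic morphism on $\Omega$ is smooth in $\Omega$. There is $w\in C^\infty(\Omega)$ such that \eqref{M2} holds in $\Omega$ for all $u\in C_c^\infty(N)$.
\end{lemma}

\begin{proof}
Fix $q\in N$, and fix $\gamma\in(0,1)$ such that $p+\gamma$ is larger than $1$ and is not an integer. We claim that every $u\in C_c^\infty(N)$ with $Pu(q)=0$ is a limit in $C^{p+\gamma}$ of functions $u_\epsilon\in C_c^\infty(N)$ with $Pu_\epsilon=0$ near $q$.

Let $E$ be a properly supported parametrix, so that $PE=1+R$ and $R$ has a smooth kernel. Choose a cutoff $\chi$, equal to $1$ near $q$ and supported in a ball so small that $\chi R$ has norm at most $\frac12$ on bounded functions supported in that ball. Let $g_\epsilon$ be $Pu$ multiplied by a cutoff at scale $\epsilon$ around $q$. Since $Pu(q)=0$, we have $\|g_\epsilon\|_{C^\gamma}=O(\epsilon^{1-\gamma})$. The equation
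\[
h_\epsilon+\chi Rh_\epsilon=g_\epsilon
\]
has a solution supported in the ball, with $\sup|h_\epsilon|\le2\sup|g_\epsilon|$. The equation itself then shows that $h_\epsilon$ is smooth and tends to $0$ in $C^\gamma$. By Schauder estimates $Eh_\epsilon\to0$ in $C^{p+\gamma}$. Near $q$ we have $PEh_\epsilon=g_\epsilon=Pu$, so $u_\epsilon=u-Eh_\epsilon$ proves the claim.

Next, there is $u_0$ with $du_0(q)=0$ and $Pu_0(q)\ne0$. Indeed, by Lemma~\ref{exp} we can take $u_0=\chi\cos(\tau f)$, where $f(q)=0$, $df(q)\ne0$, $\chi$ has small support and $\tau$ is large. Thus $du(q)$ is unrestricted by the condition $Pu(q)=0$. By the claim there are $u_1,\dots,u_m\in C_c^\infty(N)$ which are annihilated by $P$ near $q$ and form coordinates there. By (P1) and elliptic regularity, the functions $u_j\circ\varphi$ are smooth near $\Omega\cap\varphi^{-1}(q)$. So $\varphi$ is smooth in $\Omega$.

Finally, let $x\in\Omega$ and $q=\varphi(x)$. By (P1) the functional $u\mapsto P_M(u\circ\varphi)(x)$ is continuous in the norm of $C^{p+\gamma}$. It vanishes on each $u_\epsilon$, hence on the kernel of $u\mapsto P_Nu(q)$. It is therefore a multiple $w(x)$ of the latter functional. Taking $u=u_0$ shows that $w$ is smooth.
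\end{proof}

\begin{lemma}
An $s$-harmonic morphism satisfies \eqref{R0}, \eqref{R1} and \eqref{R2} in $\Omega_+$.
\end{lemma}

\begin{proof}
Let $x\in\Omega_+$. Take a smooth real function $f$ near $\varphi(x)$ such that $\psi=f\circ\varphi$ has $d\psi(x)\ne0$. Apply \eqref{M2} to $u_\tau=\chi e^{i\tau f}$, where $\chi=1$ near $\varphi(x)$. Let $\chi_1$ be a cutoff supported where $\chi\circ\varphi=1$ and $d\psi\ne0$, and equal to $1$ on a neighborhood $U$ of $x$. In $U$ we get
\[
e^{-i\tau\psi}P_M(\chi_1e^{i\tau\psi})+e^{-i\tau\psi}r_\tau
=w\,\big(e^{-i\tau f}P_Nu_\tau\big)\circ\varphi,\qquad r_\tau=P_M\big((1-\chi_1)\,u_\tau\circ\varphi\big).
\]
The term $r_\tau$ need not be small. However, by (P1) all its derivatives are locally bounded in $U$, uniformly in $\tau$. Integration by parts gives $\int\theta e^{-i\tau\psi}r_\tau=O(\tau^{-\infty})$ for every $\theta\in C_c^\infty(U)$. Hence the expansions of the other two terms, given by Lemma~\ref{exp}, agree order by order.

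The leading order says that $|\varphi^*\xi|^p=w(x)|\xi|^p$ for all covectors $\xi$ at $\varphi(x)$ with $\varphi^*\xi\ne0$. These covectors are dense, and \eqref{R0} follows.

Now let $|\nabla f|=1$. On $N$ the quantities in Lemma~\ref{exp} are $\beta_N=\Delta_Nf$ and $Q_N=0$. On $M$ we have $v=\lambda^2$ and $\rho=2\ell$, and $d\varphi(D)=\nabla f$ by \eqref{R0}. The second order gives $\beta_M=\beta_N\circ\varphi$, which is \eqref{R1}. Consequently the terms $\frac12\beta^2+D\beta$ on the two sides agree as well. Since $s\ne1$, the third order gives $Q_M=0$, that is,
\[
3\Delta\ell+2(p-1)|\nabla\ell|^2=(p+2)\lambda^2\big((D\ell)^2+D^2\ell\big).
\]
This is \eqref{R2}.
\end{proof}

\section{Morphisms, closed case}

In this section we prove Theorem~\ref{closed}. Let $\nabla^H$ denote the component of the gradient orthogonal to the fibers of $\varphi$.

\begin{lemma}
Let $W=\lambda^{p-1}\big(3\nabla\ell-\frac{p+2}m\nabla^H\ell\big)$. For every real $\delta$ we have, in $\Omega_+$,
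\begin{equation}\label{div}
\dv(\lambda^\delta W)=\lambda^{p-1+\delta}\Big[(p-1+3\delta)|\nabla\ell|^2-\frac{(p+2)\delta}m|\nabla^H\ell|^2\Big].
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\in\Omega_+$ and an orthonormal basis $\xi_1,\dots,\xi_m$ at $q=\varphi(x)$. Let $f_i$ be the signed distance to a small piece of the hypersurface $\exp_q(\xi_i^\perp)$. Then $|\nabla f_i|=1$, $\nabla f_i(q)=\xi_i$ and $\nabla^2f_i(q)=0$. So the inverse $(\gamma^{ij})$ of the Gram matrix of the $\nabla f_i$ is the identity at $q$, and its differential vanishes there. If $D_i$ are the corresponding vector fields on $M$, then \eqref{R0} gives
\[
\lambda^{p-1}\nabla^H\ell=\sum_{i,j}(\gamma^{ij}\circ\varphi)\,(D_i\lambda)\,\lambda^pD_j .
\]
By \eqref{R1} we have $\dv(\lambda^pD_j)=0$ at $x$. Hence, at $x$, \eqref{R2} yields
\[
\frac{p+2}m\dv(\lambda^{p-1}\nabla^H\ell)=\frac{p+2}m\lambda^p\sum_iD_i^2\lambda=\lambda^{p-1}\big(3\Delta\ell+2(p-1)|\nabla\ell|^2\big).
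\]
The right-hand side equals $3\dv(\lambda^{p-1}\nabla\ell)-(p-1)\lambda^{p-1}|\nabla\ell|^2$. This proves \eqref{div} for $\delta=0$, and the product rule gives the general case.
\end{proof}

Since $\varphi$ is smooth and nonconstant, $\Omega_+$ is not empty. If $p<2$, then $\Omega_+=M$. Indeed, given $x$, choose $u\ge0$ which vanishes near $\varphi(x)$ and is positive at some other value of $\varphi$. By (P2) we have $P_M(u\circ\varphi)(x)<0$, so $w(x)\ne0$. But $w=\lambda^p$ in $\Omega_+$, so $w$ would vanish at a boundary point of $\Omega_+$.

\medskip
\noindent$\bullet$ Let $p<2$, $p\ne1$. Integrating \eqref{div} with $\delta=0$ gives $(p-1)\int_M\lambda^{p-1}|\nabla\ell|^2=0$. Thus $\lambda$ is constant.

\medskip
\noindent$\bullet$ Let $p>2$. Choose $\delta\in(0,1)$ with $p+\delta>3$. The bracket in \eqref{div} is at least $(p-1)(1-\delta)|\nabla\ell|^2$. Let $\zeta\ge0$ be smooth, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. The function $\lambda=|d\varphi|/\sqrt m$ is Lipschitz, so $|W|\le C\lambda^{p-2}$. Multiplying \eqref{div} by $\zeta(\lambda/\epsilon)$ and integrating by parts, we find
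\[
(p-1)(1-\delta)\int_M\zeta(\lambda/\epsilon)\,\lambda^{p-1+\delta}|\nabla\ell|^2\le C\epsilon^{p+\delta-3}.
\]
Letting $\epsilon\to0$ shows that $\lambda$ is locally constant in $\Omega_+$. By continuity it is a positive constant on $M$.

\medskip
\noindent$\bullet$ Let $p=1$. Integrating \eqref{div} with $\delta=1$ gives
\begin{equation}\label{p1}
\int_M\lambda\Big(|\nabla\ell|^2-\frac1m|\nabla^H\ell|^2\Big)=0 .
\end{equation}
So $\lambda$ is constant if $m\ge2$.

\medskip
When $\lambda$ is constant, \eqref{R1} reads $\Delta_M(f_i\circ\varphi)=\lambda^2(\Delta_Nf_i)\circ\varphi$ for the local coordinates $f_i$ used above. The chain rule and \eqref{R0} extend this to all functions, and $\varphi$ is standard by Remark~\ref{watson}.

There remains the case $p=m=1$. Now $\varphi$ is a submersion onto a circle, hence a fiber bundle, and by \eqref{p1} $\lambda$ is constant on the connected components of the fibers. The space of these components is a circle which covers $N$. This gives a factorization $\varphi=B\circ\pi$. We give the intermediate circle $\lambda^{-2}$ times the metric lifted from $N$. Then $\pi$ is a Riemannian submersion. For $\psi=f\circ\varphi$, with $f$ the arc length, \eqref{R1} says that $\dv(\nabla\psi/|\nabla\psi|)=0$. So the fibers are minimal and $\pi$ is standard.

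By Remark~\ref{watson} and \eqref{M2} we get $P(u\circ B)=|B'|\,(Pu)\circ B$. Identify both circles with the unit circle so that $B$ preserves orientation, and take $u(z)=z$. Then
\[
PB=|B'|B=-i\,\partial_\theta B .
\]
Since $Pe^{ik\theta}=|k|e^{ik\theta}$, the Fourier coefficients of $B$ with negative index vanish. So $B$ is holomorphic in the disc, continuous up to the boundary and unimodular there. It is therefore a finite Blaschke product.

Conversely, standard maps are morphisms by Remark~\ref{watson}. For $s=\frac12$ the operator $P$ on the unit circle is the Dirichlet-to-Neumann map of the disc. Composing a harmonic function with a finite Blaschke product $B$ and taking the normal derivative gives \eqref{M2} with $w=|B'|$. This completes the proof of Theorem~\ref{closed}.

\section{Morphisms, Euclidean case}

We turn to Theorem~\ref{eucl}. Fix a small ball $\Omega'$ whose closure lies in $\Omega_+$. We first rewrite \eqref{R2} as a formula for the curvature of level sets. We then show that $\varphi$ is affine under each of (i)--(iii), and finally we find the exceptional maps.

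\subsection{An identity for the Hessian}

For the components $\varphi_i$ of $\varphi$ set
\[
e_i=\frac{\nabla\varphi_i}\lambda,\qquad H_i=\frac{\nabla^2\varphi_i}\lambda,\qquad g=\nabla\ell,\qquad g_i=g\cdot e_i,\qquad\sigma_i=e_i\cdot\nabla g_i .
\]
By \eqref{R0} the vectors $e_i$ are orthonormal and $H_ie_i=g$. The derivative of $e_i$ along $e_i$ is $g-g_ie_i$. If $C_i$ is the restriction of the form $H_i$ to $e_i^\perp$, it follows that
\begin{equation}\label{basic}
\sigma_i=\nabla^2\ell(e_i,e_i)+|g|^2-g_i^2,\qquad |H_i|^2=|C_i|^2+2|g|^2-g_i^2 .
\end{equation}
Take for $f$ the $i$-th coordinate of $\RR^m$. Then $D=e_i/\lambda$ and $D\lambda=g_i$, so \eqref{R1} and \eqref{R2} become
\begin{equation}\label{flat}
\Delta\varphi_i=(2-p)\lambda g_i,\qquad 3\Delta\ell+2(p-1)|g|^2=(p+2)\sigma_i .
\end{equation}
Bochner's formula $\frac12\Delta|\nabla\varphi_i|^2=|\nabla^2\varphi_i|^2+\nabla\varphi_i\cdot\nabla\Delta\varphi_i$ and the first equation in \eqref{flat} give
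\[
\Delta\ell=|C_i|^2+(1-p)g_i^2+(2-p)\sigma_i .
\]
Substituting this into the second equation, we arrive at
\begin{equation}\label{key}
3|C_i|^2=(p-1)\big(4\sigma_i-2|g|^2+3g_i^2\big).
\end{equation}
In particular, if $g=0$ in $\Omega'$, then all $H_i$ vanish and $\varphi$ is affine in $\Omega'$.

\subsection{Reduction to affine maps}

\begin{lemma}
If $m\ge2$, then $g=0$ in $\Omega'$.
\end{lemma}

\begin{proof}
Let $G_{ij}=\nabla\varphi_i\cdot\nabla\varphi_j=\lambda^2\delta_{ij}$. Differentiating $G_{12}=0$ gives $H_1e_2=-H_2e_1$. Call this vector $k$. Since $H_ie_i=g$, we have
\[
k=g_2e_1-g_1e_2+k',\qquad k'\perp e_1,e_2 .
\]
In the combination $\nabla^2G_{11}(e_2,e_2)+\nabla^2G_{22}(e_1,e_1)-2\nabla^2G_{12}(e_1,e_2)$ the third derivatives of $\varphi$ cancel. What remains is
\[
2\lambda^2\big(|H_1e_2|^2+|H_2e_1|^2-H_1e_1\cdot H_2e_2-H_1e_2\cdot H_2e_1\big)=2\lambda^2\big(3|k|^2-|g|^2\big).
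\]
On the other hand, $\nabla^2\lambda^2=2\lambda^2(\nabla^2\ell+2g\otimes g)$. Comparing the two and using \eqref{basic}, we get
\begin{equation}\label{gauss}
\sigma_1+\sigma_2=3|k'|^2+|g|^2 .
\end{equation}
Adding the identities \eqref{key} for $i=1,2$ now gives
\[
|C_1|^2+|C_2|^2=(p-1)S,\qquad S=4|k'|^2+g_1^2+g_2^2 .
\]
But $C_1(e_2,e_2)=-g_1$, and $C_1(e_2,\xi)=k'\cdot\xi$ for $\xi\perp e_1,e_2$. Hence $|C_1|^2\ge g_1^2+2|k'|^2$, and likewise $|C_2|^2\ge g_2^2+2|k'|^2$. So $S\le(p-1)S$, and since $p<2$ we have $S=0$ throughout $\Omega'$. Then $g_1$ and $g_2$ vanish identically, so $\sigma_1=\sigma_2=0$, and \eqref{gauss} gives $g=0$.
\end{proof}

\begin{lemma}
If $m=1$ and (ii) or (iii) holds, then $g=0$ in $\Omega'$.
\end{lemma}

\begin{proof}
Fix a nonzero $u\in C_c^\infty(\RR\setminus\{0\})$ with $u\ge0$, and put $d=n+p$. For large $R$ the measure $d\mu_R=R^pu(\varphi(y)/R)\,dy$ vanishes on a fixed neighborhood of the closure of $\Omega'$. By (P2), the relation \eqref{M2} for $u(\cdot/R)$ reads
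\[
F_R(x):=\int\frac{d\mu_R(y)}{|x-y|^{d}}=c\,w(x)\int\frac{u(z)\,dz}{|z-\varphi(x)/R|^{1+p}},\qquad x\in\Omega',
\]
with $c>0$. So as $R\to\infty$ the functions $F_R$ converge in $C^2(\Omega')$ to a positive multiple of $w$.

Under (iii) we have $\mu_R(K)\to0$ for every bounded set $K$. Since $|x-y|/|x'-y|\to1$ as $y\to\infty$, the limits of $F_R(x)$ and $F_R(x')$ coincide for $x,x'\in\Omega'$. Thus $w=\lambda^p$ is constant.

Assume (ii), that is, $p<1$. For any unit vector $e$, differentiation under the integral and the Cauchy--Schwarz inequality give
\[
\nabla^2F_R(e,e)+\frac{\Delta F_R}{p+2}=d(d+2)\int\frac{(e\cdot(x-y))^2}{|x-y|^{d+4}}\,d\mu_R(y)\ \ge\ \frac{d+2}d\,\frac{(e\cdot\nabla F_R)^2}{F_R}.
\]
The same inequality holds for the limit $w=\exp(p\ell)$. With $e=e_1$ it says that
\[
\nabla^2\ell(e_1,e_1)+\frac{\Delta\ell+p|g|^2}{p+2}\ge\frac{2p}d\,g_1^2 .
\]
By \eqref{basic} and \eqref{flat} the left-hand side equals $\frac13(4\sigma_1-2|g|^2+3g_1^2)$. By \eqref{key} this is $|C_1|^2/(p-1)\le0$. So both sides vanish throughout $\Omega'$. Hence $g_1=0$, then $\sigma_1=0$, and finally $g=0$.
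\end{proof}

Thus under each of (i)--(iii) the map $\varphi$ agrees in $\Omega'$ with an affine map $\varphi_0$, which has the form \eqref{affine} by \eqref{R0}. Writing $u$ as a Fourier integral shows that every such $\varphi_0$ satisfies \eqref{M2} with $w=\lambda^p$. So for $u\in C_c^\infty(\RR^m)$ the bounded function $f=u\circ\varphi-u\circ\varphi_0$ satisfies $f=Pf=0$ in $\Omega'$.

It follows that $f=0$ almost everywhere, by an argument going back to Riesz \cite{Ri}. Assume $0\in\Omega'$. If $h$ is a homogeneous harmonic polynomial, then
\[
h(\partial)\Delta^j|y|^{-n-p}=c\,h(y^*)\,|y^*|^{2j}\,|y|^{-n-p},\qquad y^*=y/|y|^2,\quad c\ne0 .
\]
The products $h(y^*)|y^*|^{2j}$ span all polynomials in $y^*$, and all derivatives of $Pf$ vanish at $0$. So the image of the measure $f(y)|y|^{-n-p}dy$ under $y\mapsto y^*$, which is finite and compactly supported, has vanishing moments and is zero. Letting $u$ run through a countable family that separates points, we obtain $\varphi=\varphi_0$ almost everywhere.

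\subsection{Finding the exceptional maps}

Let $m=p=1$. Now $-P$ is the derivative of the Poisson integral in the direction $y$ at the boundary of the half-space $\RR^{n+1}_+=\{(x,y):y>0\}$. By reflection, bounded $\frac12$-harmonic functions are real analytic. So the proof of Lemma~\ref{inter} shows that $\varphi$ is real analytic in $\Omega$.

By \eqref{key} we have $C_1=0$. Hence near a point $x_0\in\Omega'$ the level set $\{\varphi=t\}$ is a piece of a hyperplane $\{a_t=0\}$, where
\[
a_t(x)=c(t)-\nu(t)\cdot x,\qquad \nu(\varphi)=\nabla\varphi/\lambda .
\]
The functions $c$ and $\nu$ extend holomorphically to a disc around $\varphi(x_0)$, with $\nu\cdot\nu=1$. A prime will denote the derivative in $t$. Differentiating $a_{\varphi(x)}(x)=0$ gives $a'_{\varphi(x)}(x)=1/\lambda(x)$.

\medskip
\noindent\textbf{Step 1.} We extend $\varphi$ to the half-space by Jacobi's construction of harmonic morphisms (see \cite[Chapter 1]{BW}). Near $(x_0,0)$ the equation $a_t(x)=iy$ defines a function $t=\Phi(x,y)$, and
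\[
\nabla\Phi=\frac{(\nu(\Phi),i)}{a'_\Phi(x)} .
\]
From $\nu\cdot\nu=1$ and $\nu\cdot\nu'=0$ we get $\nabla\Phi\cdot\nabla\Phi=0$ and $\Delta\Phi=0$. At $y=0$ we have $\Phi=\varphi$ and $\partial_y\Phi=i\lambda$.

Let $G(z)=(z-i)/(z+i)$, so that $PG=-iG'$ on $\RR$. By dominated convergence \eqref{M2} holds for $u=G$. Hence the Poisson integral $U$ of $G\circ\varphi$ has the same Cauchy data near $x_0$ as the harmonic function $G\circ\Phi$, and the two agree near $(x_0,0)$. Since $|U|<1$, the formula $\Phi=G^{-1}\circ U$ continues $\Phi$ to a real analytic map $\RR^{n+1}_+\to\CC_+$. By Fatou's theorem it has the real nontangential limit $\varphi(x)$ at almost every $x\in\RR^n$.

Let $T\subset\CC_+$ be the image under $\Phi$ of a small open half-ball around $(x_0,0)$. It is open, since $\Phi$ is a submersion there. For $t\in T$ the set $F_t=\{(x,y):y>0,\ a_t(x)=iy\}$ is convex, and $\Phi=t$ on a relatively open part of it. By analyticity $\Phi=t$ on all of $F_t$.

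\medskip
\noindent\textbf{Step 2.} We show that the hyperplanes $\{a_t=0\}$, for real $t$, are parallel or contain a common affine subspace of codimension two. If $\operatorname{Im}\nu=0$ on $T$, then $\nu$ is constant and they are parallel.

Otherwise $\operatorname{Im}\nu\ne0$ on an open set $T'\subset T$. The relation $\nu\cdot\nu=1$ implies that $\operatorname{Re}\nu$ is nonzero and orthogonal to $\operatorname{Im}\nu$. So for $t\in T'$ the set $\Lambda_t=\{x\in\RR^n:a_t(x)=0\}$ is an affine subspace of codimension two. Each $x\in\Lambda_t$ is the endpoint of the nontangential ray
\[
\big(x-r\operatorname{Im}\nu(t),\ r|\operatorname{Im}\nu(t)|^2\big),\qquad r>0,
\]
which lies in $F_t$. Suppose that $a_t'(x)\ne0$ for some $t\in T'$ and $x\in\Lambda_t$. By the implicit function theorem, every point near $x$ lies on $\Lambda_{t'}$ for some $t'\in T'$. So at every point of an open subset of $\RR^n$ the function $\Phi$ has a non-real limit along a nontangential ray, contrary to Step 1.

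Hence $a_t'$ vanishes on $\Lambda_t$, which means that it belongs to the complex span $\Pi_t$ of the affine functions $a_t$ and $\overline{a_t}$. Then the derivatives of both of these functions in $t$ and in $\bar t$ belong to $\Pi_t$, so $\Pi_t$ is locally constant. By analytic continuation all the $a_t$ vanish on one subspace $\Lambda$ of codimension two. Note that $x_0\notin\Lambda$, because $a'_{\varphi(x_0)}(x_0)\ne0$.

\medskip
\noindent\textbf{Step 3.} After an isometry of $\RR^n$ we now have $\varphi(x)=I_0(Z(x,0))$ near $x_0$, where $I_0$ is analytic and
\[
Z=x_1+iy\qquad\text{or}\qquad Z=\frac{x_1+ix_2}{y+\sqrt{x_1^2+x_2^2+y^2}} .
\]
The second function is the radial projection in the variables $(x_1,x_2,y)$ followed by the stereographic projection. In both cases $Z$ is harmonic and $\nabla Z\cdot\nabla Z=0$. It is a submersion with connected fibers of $\RR^{n+1}_+$ onto $\CC_+$, or onto the unit disc.

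Reflecting a coordinate if necessary, we may assume that $I_0\circ Z$ has positive imaginary part for small $y>0$. Its gradient is isotropic, so $\partial_y(I_0\circ Z)=i\lambda$ at $y=0$. Thus $I_0\circ Z$ and $\Phi$ are harmonic with the same Cauchy data, and they agree near $(x_0,0)$. By analyticity $d\Phi\wedge dZ=0$ in the whole half-space. Hence $\Phi=I\circ Z$, where $I$ is a holomorphic map of $\CC_+$, or of the disc, into $\CC_+$. As $y\to0$ the point $Z(x,y)$ tends to $Z(x,0)$ along a vertical line, or along a radius. By Step 1, $I$ is inner and $\varphi(x)=I(Z(x,0))$ almost everywhere. These are items 1 and 2 of Theorem~\ref{eucl}.

Conversely, let $I$ be inner and $\varphi=I\circ Z(\cdot,0)$. If $U$ is the Poisson integral of $u\in C_c^\infty(\RR)$, then $U\circ I\circ Z$ is bounded and harmonic, with boundary values $u\circ\varphi$ almost everywhere. So it is the Poisson integral of $u\circ\varphi$. Where $I\circ Z$ continues analytically across $y=0$, we have $\partial_y(I\circ Z)=i|\nabla\varphi|$. Differentiating in $y$ gives \eqref{M2} with $w=|\nabla\varphi|$. This completes the proof of Theorem~\ref{eucl}.

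\section{Appendix}

This appendix contains the proof of Lemma~\ref{exp}. The action of a classical pseudodifferential operator on an oscillating function has an asymptotic expansion \cite[\S18]{Sh}, which here takes the form
\[
e^{-i\tau\psi}P(\chi e^{i\tau\psi})=\tau^{2s}v^s\big(1-i\tau^{-1}b_s+\tau^{-2}c_s+O(\tau^{-3})\big).
\]
Each coefficient is a finite sum of $\xi$-derivatives of homogeneous terms of the symbol, evaluated at $\xi=d\psi$ and multiplied by derivatives of $\psi$.

By Seeley's construction \cite{Se}, \cite[\S11]{Sh}, each homogeneous term of the symbol of $(-\Delta)^s$ in a chart is a finite sum of expressions $\binom sk|\xi|^{2s-2k}q(x,\xi)$, with $q$ polynomial in $\xi$ and independent of $s$. It follows that $b_s$ and $c_s$ are polynomials in $s$ at each point. So it suffices to compute them for positive integers $s$.

Put $\eta=\Delta\psi/v$, so that $\beta=\eta+(s-1)\kappa$. From
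\[
-e^{-i\tau\psi}\Delta(ae^{i\tau\psi})=\tau^2va-i\tau v(2Da+\eta a)-\Delta a
\]
we obtain $b_0=c_0=0$ and
\begin{align*}
b_{j+1}-b_j&=\eta+2j\kappa,\\
c_{j+1}-c_j&=-(\eta+2j\kappa)b_j-2Db_j-v^{-1}\big(j\Delta\rho+j^2|\nabla\rho|^2\big).
\end{align*}
The first recurrence gives $b_j=j\eta+j(j-1)\kappa$, and in particular $b_s=s\beta$. It also gives
\[
(\eta+2j\kappa)b_j=\tfrac12(b_{j+1}^2-b_j^2)-\tfrac12(\eta+2j\kappa)^2 .
\]
We sum the second recurrence over $0\le j<s$, using
\[
\sum_{j<s}(\eta+2j\kappa)^2=s\beta^2+\frac{s(s^2-1)}3\kappa^2,\qquad
\sum_{j<s}b_j=s(s-1)\Big(\frac\beta2-\frac{s+1}6\kappa\Big).
\]
The result is
\[
c_s=-s(s-1)\Big[\frac{\beta^2}2+D\beta-\frac{s+1}6(\kappa^2+2D\kappa)+\frac{3\Delta\rho+(2s-1)|\nabla\rho|^2}{6v}\Big],
\]
which is the formula in Lemma~\ref{exp}.

\end{document}
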